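\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{innerproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\MC}{\mathsf{MC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\lmp}{\mathsf{lmp}}

\title{A Direct Construction of Optimal Partite\\ Decompositions of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Krapivin, Przybocki, Sanhueza-Matamala,
and Subercaseaux (2025): the edges of any $d$-uniform hypergraph on $n$ vertices
can be split into complete $d$-partite hypergraphs with no vertex used more than
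$(\frac{1}{d!}+o_d(1))\,n^{d-1}/\lg n$ times, the constant $1/d!$ is best
possible, and the partition can be found deterministically in time $O(n^d/d!)$.
The original proof is a double induction on $d$ and $n$. We replace it with one
explicit rule, in which the sum of the vertices of an edge, taken modulo $d$,
selects the vertex that pays for that edge. The analysis consists of two
elementary counts, and it remains sharp for all $d=n^{o(1)}$.
\end{abstract}

\section{Introduction}

Economical partitions into complete bipartite graphs (\emph{bicliques}) go back
to Lupanov's 1956 work on rectifier circuits~\cite{lupanov}. He showed that a
bipartite graph with $n$ vertices on each side is an edge-disjoint union of
bicliques whose orders add up to at most $(1+o(1))n^2/\lg n$, where
$\lg=\log_2$. His method is to cut one side into small blocks and, for each
block, to group the vertices of the other side by their neighborhoods in it.
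Chung, Erd\H{o}s, and Spencer~\cite{ces} obtained a bound of the same order for
all graphs. Erd\H{o}s and Pyber~\cite{ep} then showed that the cost can be spread
evenly, with each vertex in $O(n/\lg n)$ bicliques.

The same questions make sense for $d$-uniform hypergraphs, or \emph{$d$-graphs},
for any $d\ge2$. A \emph{$d$-clique} has $d$ disjoint nonempty \emph{parts}, and
its edges are all the sets consisting of one vertex from each part. A family of
$d$-cliques is a \emph{cover} of a $d$-graph $H$ if the union of their edge sets
is $E(H)$, and a \emph{partition} if this union is also disjoint. The \emph{load}
of a vertex is the number of $d$-cliques of the family that contain it, and the
\emph{weight} of the family is the sum of all loads. We write $\MC_d(n)$,
$\MP_d(n)$, and $\lmp_d(n)$ for the least $k$ such that every $n$-vertex
$d$-graph has, respectively, a cover of weight at most $k$, a partition of weight
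at most $k$, and a partition with all loads at most $k$. With applications to
secret sharing in mind, Csirmaz, Ligeti, and Tardos found the order of magnitude
of $\lmp_d(n)$.

\begin{theorem}[\cite{clt}]\label{thm:clt}
$\left(\frac{0.53}{d!}-o_d(1)\right)\frac{n^{d-1}}{\lg n}\le\lmp_d(n)\le
\left(\frac{1}{(d-2)!}+o_d(1)\right)\frac{n^{d-1}}{\lg n}$.
\end{theorem}

Krapivin, Przybocki, Sanhueza-Matamala, and Subercaseaux recently closed the gap.

\begin{theorem}[\cite{kpss}]\label{thm:main}
For every $d\ge2$,
\[
\left(\frac1{d!}-o_d(1)\right)\frac{n^{d-1}}{\lg n}
\le\frac{\MC_d(n)}{n}\le\frac{\MP_d(n)}{n}\le\lmp_d(n)
\le\left(\frac1{d!}+o_d(1)\right)\frac{n^{d-1}}{\lg n}.
\]
The upper bound is attained by a partition with $O_d(n^d/\lg^3n)$ members, which
a deterministic algorithm finds in time $O(n^d/d!)$.
\end{theorem}

The difficulty lies in the last inequality. The proof in~\cite{kpss} first
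settles the case of graphs. For larger $d$, it splits the vertices into $d-1$
sets, classifies edges by how they meet these sets, and assigns the classes to
the sets by an \emph{equitable selection strategy}, built from rotations of
primitive words. It then recurses on link hypergraphs. This requires induction on
both $d$ and $n$, with four technical claims to carry the error terms through the
recursion.

We prove all of Theorem~\ref{thm:main} from scratch, with no induction, no
selection strategies, and no separate treatment of graphs. The upper bound comes
from the following explicit statement, applied with $r$ slightly below $\lg n$.
For the running time, the input is a $d$-dimensional adjacency array, and lookups
and arithmetic on indices have unit cost. Constants in $O(\cdot)$ without a
subscript are absolute.

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $r\ge1$, and $n\ge d^32^r$ be integers. Every $n$-vertex $d$-graph
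$H$ has a partition into at most $\frac{4d\,2^r}{r}\cdot\frac{n^{d-1}}{d!}$ many
$d$-cliques in which every vertex has load at most
\[
\left(\frac1r+\frac{5d^32^r}{n}\right)\frac{n^{d-1}}{d!}.
\]
It can be computed deterministically in time $O(n^d/d!)$.
\end{theorem}

As a by-product, Theorem~\ref{thm:main} holds with relative error
$O((\lg d+\lg\lg n)/\lg n)$, uniformly for $d\le n^{1/4}$. The asymptotics are
therefore valid whenever $d=n^{o(1)}$. The error term in~\cite{kpss} has the same
order in $n$, with an unoptimized constant that is doubly exponential in $d^2$.

Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:related}
records where the ingredients come from.

\section{Optimal \texorpdfstring{$d$}{d}-clique partitions}\label{sec:proof}

Throughout, the vertex set is $V=\{0,1,\dots,n-1\}$, and we set
$\min\varnothing:=n$.

\subsection{Upper bound}

Let us first see where the upper bound in Theorem~\ref{thm:clt} loses. Its proof
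splits each edge arbitrarily into a tail, a head, and a base of $d-2$ further
vertices. For each base and each block of $r\approx\lg n$ possible heads, it
groups the tails as Lupanov does. A vertex then pays once for each pair of a base
and a block. There are about $\binom{n}{d-2}\frac nr$ such pairs, which is
$d(d-1)$ times too many. We recover both factors by specifying the split.

\begin{definition}
Let $e=\{v_0<v_1<\dots<v_{d-1}\}$ be an edge. Its \emph{tail} is $v_j$, where
$j=(v_0+\dots+v_{d-1})\bmod d$. Its \emph{head} is the smallest of its other
vertices, and its \emph{base} is the set of the remaining $d-2$ vertices.
\end{definition}

In other words, $v\in e$ is the tail of $e$ if and only if
\begin{equation}\label{eq:tail}
\sum_{u\in e}u\;\equiv\;|\{u\in e:u<v\}|\pmod d.
\end{equation}
Since the head precedes the base, only about a $1/(d-1)$ fraction of the pairs
occur. Since the base and the tail essentially determine the head modulo $d$, the
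blocks can be made $d$ times longer. The two claims below make these remarks
precise.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Cut $V$ into \emph{blocks} of $dr$ consecutive integers, the last one possibly
shorter. A \emph{cell} is a pair $(A,I)$, where $A\subseteq V$ has size $d-2$ and
$I$ is a block with $\min I<\min A$. Each edge of $H$ belongs to exactly one
cell, namely the one in which $A$ is its base and $I$ contains its head.

\begin{claim}\label{claim:cells}
There are at most $K:=\frac1{dr}\binom n{d-1}+\binom n{d-2}$ cells. Each vertex
$v$ lies in $A\cup I$ for at most $2\binom n{d-2}$ cells $(A,I)$.
\end{claim}

\begin{innerproof}
A given $A$ occurs in $\lceil(\min A)/(dr)\rceil\le(\min A)/(dr)+1$ cells. Also,
$\sum_A\min A=\binom n{d-1}$, because every $(d-1)$-set arises exactly once by
adding to some $A$ a vertex smaller than $\min A$. This proves the first bound.
Now fix $v$. A cell with $v\in I$ is determined by $A$. A cell with $v\in A$ is
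determined by the $(d-2)$-set $(A\setminus\{v\})\cup\{\min I\}$, whose least
element is $\min I$.
\end{innerproof}

\begin{claim}\label{claim:onecell}
The edges of a cell $(A,I)$ can be partitioned into at most $2d\,2^r$ many
$d$-cliques so that each vertex outside $A\cup I$ is in at most one of them.
\end{claim}

\begin{innerproof}
For $v\notin A$, let $N(v)\subseteq I$ be the set of heads of those edges of the
cell whose tail is $v$. Sort the vertices with $N(v)\ne\varnothing$ into groups:
those outside $I$ are grouped by the value of $N(v)$, and each one inside $I$
forms a group by itself. For a group $T$ with common value $N(v)=S$, take the
$d$-clique with parts
\[
T,\qquad S,\qquad\text{and}\qquad\{a\}\ \text{ for each }a\in A.
\]
For all $v\in T$ and $w\in S$, the set $A\cup\{v,w\}$ is an edge with tail $v$,
head $w$, and base $A$. So the parts are disjoint, and the edges of this
$d$-clique are exactly the edges of the cell with tail in $T$. Hence these
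$d$-cliques partition the cell, and a vertex outside $A\cup I$ appears only in
the $d$-clique of its own group.

It remains to count the groups. Let $v\notin A\cup I$ and $w\in N(v)$. As $I$ is
an interval that avoids $v$, we have $w<v$ if and only if $\min I<v$. Thus
\eqref{eq:tail} reads
\begin{equation}\label{eq:residue}
w\;\equiv\;|\{u\in A\cup\{\min I\}:u<v\}|-v-\sum_{a\in A}a\pmod d.
\end{equation}
The right side does not depend on $w$. So $N(v)$ is a subset of one of the $d$
residue classes of $I$, each of which has at most $r$ elements. This leaves at
most $d\,2^r$ groups outside $I$, and there are at most $dr\le d\,2^r$ inside $I$.
\end{innerproof}

Apply Claim~\ref{claim:onecell} to every cell. The result is a partition of $H$
in which, by Claim~\ref{claim:cells}, every vertex has load at most
\[
K+2\binom n{d-2}\cdot2d\,2^r
\;\le\;\frac1{dr}\binom n{d-1}+5d\,2^r\binom n{d-2}
\;\le\;\left(\frac1r+\frac{5d^32^r}{n}\right)\frac{n^{d-1}}{d!},
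\]
where we used $\binom nk\le n^k/k!$. In the same way,
$K\le(\frac1r+\frac{d^2}n)\frac{n^{d-1}}{d!}\le\frac2r\cdot\frac{n^{d-1}}{d!}$,
so the number of $d$-cliques is at most
$2d\,2^rK\le\frac{4d\,2^r}{r}\cdot\frac{n^{d-1}}{d!}$.

For the running time, we process each cell in time $O(nr)$, using
$n\ge d^32^r$. Compute $\sum_{a\in A}a$, locate the $n\times n$ subarray of the
input indexed by $A$, and create $d\,2^r\le n$ empty lists, indexed by a residue
and an $r$-bit string. Scan the vertices $v\notin A$ in increasing order, keeping
count of the elements of $A$ below $v$. Whether $w\in I\setminus\{v\}$ lies in
$N(v)$ can then be tested in constant time: we check that $w<\min A$, that
$A\cup\{v,w\}\in E(H)$, and that \eqref{eq:tail} holds. For $v\notin I$, test the
at most $r$ candidates allowed by \eqref{eq:residue}, and append $v$ to the list
given by the residue and the answers. For $v\in I$, test all of
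$I\setminus\{v\}$; this takes at most $(dr)^2\le nr$ tests over all such $v$.
Writing out the $d$-cliques takes time $O(n+d\,2^r\cdot dr)=O(nr)$. Finally, the
sets $A$ number at most $K$ and can be listed in time $O(d)$ each. The total is
$O(Knr)=O(n^d/d!)$.
\end{proof}

\begin{example}
Let $d=3$ and $r=2$, and consider the cell with $A=\{20\}$ and
$I=\{6,\dots,11\}$. By \eqref{eq:residue}, both $N(2)$ and $N(15)$ are subsets of
$\{8,11\}$, while $N(21)\subseteq\{6,9\}$. Although $I$ has $63$ nonempty
subsets, only $9$ of them can occur as $N(v)$ with $v\notin I$.
\end{example}

\subsection{Lower bound}

We use the counting argument of~\cite{kpss} (see also~\cite{cy}), with a shorter
encoding.

\begin{theorem}\label{thm:lower}
For all $n\ge d\ge2$, we have $\MC_d(n)\ge\binom nd\big/\lg(2n+1)$.
\end{theorem}

\begin{proof}
Given a $d$-graph on $V$, take a cover of weight at most $W:=\MC_d(n)$. List its
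vertices clique by clique and part by part, underline the last vertex of each
part, and pad with blanks to length $W$. This is a word over an alphabet of
$2n+1$ symbols. Since each $d$-clique has exactly $d$ parts, the word determines
the cover, and hence the $d$-graph. Therefore $2^{\binom nd}\le(2n+1)^W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every partition is a cover, and its weight is at most $n$ times its largest load.
This gives the two middle inequalities. For the rest, assume that $n\ge d^4$ and
that $n$ exceeds a suitable absolute constant. For each $d$ this excludes only
finitely many $n$, for which $E(H)$ itself can serve as the partition.

Since $\binom nd\ge(1-d^2/n)\,n^d/d!$ and $\lg(2n+1)\le\lg n+2$,
Theorem~\ref{thm:lower} gives
\[
\frac{\MC_d(n)}n\ge\left(1-O\!\left(\frac1{\lg n}\right)\right)
\frac{n^{d-1}}{d!\,\lg n}.
\]
Next, let $r:=\lfloor\lg n-3\lg d-2\lg\lg n\rfloor$. Then $r\ge\frac15\lg n$ and
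$d^32^r\le n/\lg^2n$. In time $O(n^d/d!)$, Theorem~\ref{thm:upper} produces a
partition with $O(n^d/(d!\lg^3n))$ members and all loads at most
\[
\left(\frac1r+\frac5{\lg^2n}\right)\frac{n^{d-1}}{d!}
=\left(1+O\!\left(\frac{\lg d+\lg\lg n}{\lg n}\right)\right)
\frac{n^{d-1}}{d!\,\lg n}.\qedhere
\]
\end{proof}

\section{Related work}\label{sec:related}

Grouping vertices by their neighborhoods in a block is Lupanov's
idea~\cite{lupanov}. Csirmaz, Ligeti, and Tardos~\cite{clt} applied this kind of
grouping to hypergraphs by splitting each edge into an oriented pair and a
$(d-2)$-set, and their count already shows that only the tails carry significant
load. By averaging over all the splits, they reached the constant $1/d!$ for
\emph{fractional} partitions.

The insight that a well-balanced choice of one split per edge attains this
constant is due to Krapivin, Przybocki, Sanhueza-Matamala, and
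Subercaseaux~\cite{kpss}, whose proof is the only earlier one of
Theorem~\ref{thm:main} that we know. For $d=2$, our rule orients pairs by parity,
much as their almost-regular tournament on the blocks does. They also choose the
base by a fixed ordering of the vertices in a short argument for $\MP_d(n)$, and
they point out that this choice leaves the loads uneven. Here the ordering is
used only after the tail has been removed.

Rule~\eqref{eq:tail} is borrowed from the folklore solution of a hat puzzle
(see~\cite{bt}, and~\cite{bhkl} for such games in general). In that puzzle, $d$
players wear hats numbered modulo $d$, and player $j$ guesses her own number by
assuming that the total is $j$, so that exactly one player is right. Our
contribution is to select the tail by this rule and the head by minimality. We
can then afford to charge every vertex for every cell, so the balance of the
loads needs no separate proof.

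\section{Further directions}

Two questions arise from the construction.
\begin{itemize}
\item Our bounds match asymptotically for $d=n^{o(1)}$. For $d=n^c$ with a small
fixed $c>0$, they differ by a factor of about $1/(1-3c)$. What is the right
constant in this range?
\item Density-aware bounds for $d$-graphs are posed as a problem in~\cite{kpss}.
Each cell is essentially a bipartite graph between tails and heads, so it may be
possible to use longer blocks and replace Lupanov's grouping by that of
Nechiporuk~\cite{nechiporuk}. We have not pursued this.
\end{itemize}

\end{document}
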